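\documentclass[11pt,reqno]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\floor}[1]{\left\lfloor#1\right\rfloor}
\newcommand{\ceiling}[1]{\left\lceil#1\right\rceil}

\title{On the co-degree threshold for projective geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\ex_q(n,PG_m(q))$ be the largest minimum co-degree of an $n$-vertex $(q+1)$-graph with no copy of the projective geometry $PG_m(q)$. Keevash and Zhao proved that this is at most $(1-1/m+o(1))n$, and Keevash removed the error term for planes. We remove it for all $m$ and $q$ by extending the rings of DeBiasio and Jiang. For every odd $q$ we deduce that $\ex_q(n,PG_4(q))=3n/4-O(1)$. Over the field with two elements, we show that the bound of Keevash and Zhao is attained only when $m\leq 3$, and that the co-degree density of $PG_5(2)$ is exactly $3/4$.
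\end{abstract}

\section{Introduction}

Let $G$ be a $k$-graph and let $Q$ be a set of $k-1$ vertices. The \emph{co-neighborhood} $N(Q)$ consists of the vertices which form an edge with $Q$, and the \emph{minimum co-degree} $\delta_{k-1}(G)$ is the least value of $|N(Q)|$. For a $k$-graph $F$, we write $\ex_{k-1}(n,F)$ for the largest minimum co-degree of an $F$-free $k$-graph on $n$ vertices. Mubayi and Zhao \cite{MZ} showed that $\ex_{k-1}(n,F)/n$ converges. Its limit $\pi_{k-1}(F)$ is the \emph{co-degree density} of $F$.

Projective geometries were among the first hypergraphs for which this parameter was studied. For a prime power $q$, the $(q+1)$-graph $PG_m(q)$ has the points of the $m$-dimensional projective space over $\F_q$ as its vertices and the lines as its edges. Mubayi \cite{M} proved that the Fano plane $PG_2(2)$ has co-degree density $\frac12$. Keevash and Zhao \cite{KZ} then took up the problem of determining $\pi_q(PG_m(q))$ in general. They proved that
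\begin{equation}\label{KZ}
\pi_q(PG_m(q))\leq 1-\frac1m,
\end{equation}
with equality when $m=2$ and $q$ is $2$ or odd, and when $m=3$ and $q\in\{2,3\}$. Using hypergraph regularity, Keevash \cite{K} sharpened the case $m=2$ to $\ex_q(n,PG_2(q))\leq n/2$ for large $n$. He also discovered that \eqref{KZ} is strict for $PG_2(4)$. The densities were studied further by Zhang and Ge \cite{ZG}.

DeBiasio and Jiang \cite{DJ} found a short proof of Keevash's theorem for the Fano plane. A directed cycle in an auxiliary digraph gives them a $3$-graph, called a \emph{ring}, which appears well below the threshold and in which any majority of the vertices spans an edge. They clone the vertices of the ring and use the exact co-degree condition once, in a sum over the pairs of clones. Rings have since been used to find accumulation points of co-degree densities \cite{PS,LLSS}. Here we carry the argument of \cite{DJ} over to every dimension and every field. Our main result is

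\begin{theorem}\label{main}
Let $m\geq 2$, let $q$ be a prime power, and let $n$ be sufficiently large. Then
\[
\ex_q(n,PG_m(q))\leq \floor{(1-1/m)n}.
\]
Moreover, $\ex_q(n,PG_m(q))\geq \floor{(1-1/m)n}-q$ if $m=4$ and $q$ is odd, and also if $m\leq 3$ and $q$ is not a power of $4$.
\end{theorem}

In particular, this solves the problem of Keevash and Zhao in dimension four over every field of odd order, with an error which does not grow with $n$. We have not been able to consult \cite{ZG}, and we claim no novelty for the lower bounds with $m\leq 3$.

The binary geometries behave differently. Let $\chi(F)$ be the least number of colors in a vertex coloring of $F$ with no monochromatic edge.

\begin{theorem}\label{binary}~
\begin{enumerate}
\item $\pi_2(PG_5(2))=\frac34$.
\item $\pi_2(PG_4(2))\leq \frac{1}{\sqrt2}$, and $\pi_2(PG_m(2))\leq 1-\frac1{m-1}$ for all $m\geq 5$. Hence for $q=2$, equality holds in \eqref{KZ} if and only if $m\leq 3$.
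\item As $m\to\infty$, we have $\dfrac{1}{1-\pi_2(PG_m(2))}=\chi(PG_m(2))+o(m)$.
\end{enumerate}
\end{theorem}

Bishnoi, Cames van Batenburg and Ravi \cite{BCR} showed that $\chi(PG_m(2))\leq \frac23m+O(1)$. So the quantity in part 3 is smaller by a constant factor than the value $m$ suggested by \eqref{KZ}. We do not determine $\pi_q(PG_m(q))$ for all pairs $(m,q)$.

Section \ref{lemmas} contains our tools and the generalized rings. We prove Theorem \ref{main} in Section \ref{threshold} and Theorem \ref{binary} in Section \ref{two}. The cases which remain open are discussed in Section \ref{remarks}.

\section{Lemmas}\label{lemmas}

Throughout, $k=q+1$. A hypergraph is \emph{linear} if two edges share at most one vertex; projective geometries are linear. The \emph{$s$-blowup} $F(s)$ is obtained from $F$ by replacing each vertex with $s$ clones. Let $t(F,G)$ be the probability that a random map $V(F)\to V(G)$ is a homomorphism. We use the following form of supersaturation.

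\begin{lemma}[Erd\H{o}s \cite{E}]\label{erdos}
For all $F$, $s$ and $c>0$, every sufficiently large $G$ with $t(F,G)\geq c$ contains $F(s)$.
\end{lemma}

We first set up an auxiliary digraph, in which an arc $u\to v$ means that $q$ clones of $u$ form an edge with $v$.

\begin{definition}
A \emph{pattern} $T$ consists of a $k$-graph and a loopless digraph on the same vertex set. A \emph{fork} is a set of $q$ words in $\F_q^h$ which, for some $j$, agree in their first $j-1$ letters and have distinct $j$th letters. The $k$-graph $T^h$ has vertex set $V(T)\times \F_q^h$ and the following edges:
\begin{itemize}
\item all sets $\{(v_1,\alpha_1),\dots,(v_k,\alpha_k)\}$ where $\{v_1,\dots,v_k\}$ is an edge of $T$;
\item all sets $\{(u,\alpha_1),\dots,(u,\alpha_q),(v,\beta)\}$ where $u\to v$ and $\{\alpha_1,\dots,\alpha_q\}$ is a fork.
\end{itemize}
\end{definition}

By appending letters, we see that every blowup of $T^h$ is contained in $T^{h'}$ for some $h'$.

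The next lemma replaces a sequence of $k$-graphs by a single pattern, as far as linear subgraphs are concerned. The fact that linear hypergraphs depend only on densities between vertex sets goes back to \cite{KNRS}. We use it through the limit theorem of Elek and Szegedy \cite{ES} (see also \cite{Z}), which says the following. Every sequence of $k$-graphs of growing order has a subsequence $(G_i)$ for which there is a measurable $[0,1]$-valued function $\cW$ of variables $x_A\in[0,1]$, $\emptyset\neq A\subsetneq[k]$, invariant under permutations of $[k]$, such that for all $F$,
\begin{equation}\label{limit}
\lim_{i\to\infty} t(F,G_i)=\int\prod_{e\in E(F)}\cW\big((x_A)_{\emptyset\neq A\subsetneq e}\big).
\end{equation}

\begin{lemma}\label{pattern}
Let $d,\eta>0$ and let $G_1,G_2,\dots$ be $k$-graphs of orders $n_i\to\infty$ with $\delta_q(G_i)\geq dn_i$. There is a pattern $T$, on $N\geq k$ vertices say, such that
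\begin{enumerate}
\item every vertex has at least $(d-\eta)N$ out-neighbors, and every $q$-set has at least $(d-\eta)N$ co-neighbors;
\item for all $h,s$ and every linear $F\subseteq T^h$, some $G_i$ contains $F(s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Pass to a subsequence satisfying \eqref{limit}. Let $W(x_1,\dots,x_k)$ be the integral of $\cW$ over all $x_A$ with $|A|\geq2$. If $F$ is linear, each such variable occurs in only one factor of \eqref{limit}, so
\begin{equation}\label{linear}
\lim_{i\to\infty} t(F,G_i)=\int\prod_{e\in E(F)}W\big((x_v)_{v\in e}\big).
\end{equation}
Now apply \eqref{limit} to $j$ edges through a common $q$-set, for each $j$. It shows that the moments of $|N(Q)|/n_i$, for a random $q$-set $Q$, converge to those of the integral of $\cW$ over all $x_A$ with $k\in A$. That integral is therefore at least $d$ almost everywhere. Hence, for almost every $y\in[0,1]^q$, the function $W_y=W(y,\cdot)$ belongs to
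\[
\cK=\Big\{g\in L^2[0,1]: 0\leq g\leq 1,\ \int g\geq d\Big\}.
\]
We give $\cK$ the weak topology, in which it is compact and metrizable.

\medskip
{\it Step 1: defining the arcs.}
Let $I_j(x)$ be the dyadic interval of length $2^{-j}$ containing $x$. Call $Y\subseteq[0,1]^q$ \emph{thick at $x$} if $\limsup_j 2^{jq}|Y\cap I_j(x)^q|>0$, where $|\cdot|$ is Lebesgue measure. If a finite union is thick at $x$, then so is one of its members.

Fix a nested sequence of finite ordered Borel partitions of $\cK$ with mesh tending to $0$. Given $x$, choose from each partition the first cell $C$, inside the previously chosen cell, for which $\{y:W_y\in C\}$ is thick at $x$. The closures of the chosen cells meet in a single function $f_x\in\cK$, and
\begin{equation}\label{thick}
\{y: W_y\in O\}\text{ is thick at $x$ for every neighborhood $O$ of $f_x$.}
\end{equation}
The map $x\mapsto f_x$ is measurable, so there is a measurable $f:[0,1]^2\to[0,1]$ with $f(x,\cdot)=f_x$ for almost all $x$.

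A \emph{realization} of a pattern is a choice of a point $x_v\in[0,1]$ for each vertex, such that $W>0$ on every edge and $f(x_u,x_v)>0$ for every arc $u\to v$. Call a pattern \emph{present} if its realizations have positive measure.

\medskip
{\it Step 2: cloning.}
To \emph{split} a vertex $v$ of a pattern, replace it by $q$ clones which inherit its edges and arcs. Then, for each out-neighbor $z$ of $v$, add the edge formed by $z$ and the $q$ clones. We claim that splitting preserves presence.

For $x\in[0,1]$, let $S_x$ be the set of tuples $(x_u)_{u\neq v}$ which form a realization together with $x_v=x$. By the Lebesgue differentiation theorem for the $L^1$-valued map $x\mapsto 1_{S_x}$, almost every $x$ satisfies
\begin{equation}\label{lebesgue}
\lim_{j\to\infty}2^j\int_{I_j(x)}|S_x\setminus S_{x'}|\,dx'=0.
\end{equation}
Fix such an $x$ with $|S_x|>0$ and $f(x,\cdot)=f_x$. For $g\in\cK$, put $\Phi(g)=\int_{S_x}\prod_{z:v\to z}g(x_z)$. Approximating $S_x$ by finite unions of boxes shows that $\Phi$ is continuous on $\cK$. Also $\Phi(f_x)=2c$ for some $c>0$, because the integrand is positive on $S_x$.

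By \eqref{thick}, the set of $y=(y_1,\dots,y_q)$ with $\Phi(W_y)>c$ is thick at $x$. By \eqref{lebesgue}, the proportion of $y\in I_j(x)^q$ with $\sum_i|S_x\setminus S_{y_i}|<c$ tends to $1$. So both inequalities hold on a set of positive measure, and for $y$ in this set,
\[
\int_{S_{y_1}\cap\dots\cap S_{y_q}}\ \prod_{z:v\to z}W(y,x_z)>0.
\]
This proves the claim.

\medskip
{\it Step 3: sampling.}
Choose independent uniform points $x_1,\dots,x_N$, and let $T$ be the largest pattern on $[N]$ which they realize. There are only finitely many patterns on $[N]$, so $T$ is almost surely present. Every member of $\cK$ is positive on a set of measure at least $d$. By Chernoff's bound, property 1 therefore holds with positive probability when $N$ is large. Fix a present $T$ with property 1.

Splitting every vertex in each of $h$ rounds turns the $k$-graph of $T$ into $T^h$. By Step 2, the right side of \eqref{linear} is positive for every linear $F\subseteq T^h$. Lemma \ref{erdos} now gives property 2.
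\end{proof}

We now define our rings. When $q=m=2$ and $h=1$, they are the rings of \cite{DJ}.

\begin{definition}
For $t\geq m$, let $C$ be the pattern on $\Z_t$ with no edges and with arcs $i\to i+j$ for $1\leq j\leq m-1$. The \emph{ring} $R_{t,m}^h$ is the $k$-graph $C^h$. Its \emph{classes} are the sets $U_i=\{i\}\times\F_q^h$.
\end{definition}

\begin{definition}
Let $P$ be a $k$-graph. A $k$-graph $J$ has the \emph{$(P,a)$-property} if every set of more than $a$ vertices of $J$ contains a copy of $P$.
\end{definition}

To verify this property for rings, we use a standard induction of Sauer--Shelah type.

\begin{lemma}\label{forks}
Let $g(h,r)=\sum_{i<r}\binom hi(q-1)^{h-i}$. If $X\subseteq\F_q^h$ and $|X|>g(h,r)$, then there is an injection $\F_q^r\to X$ which takes forks to forks.
\end{lemma}

\begin{proof}
This is trivial if $r=0$, and vacuous if $h=0<r$. Otherwise, divide $X$ into $q$ parts according to the first letter. If some part has more than $g(h-1,r)$ words, apply induction to that part. If not, then every part has more than $g(h-1,r-1)$ words, because
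\[
g(h,r)=(q-1)g(h-1,r)+g(h-1,r-1).
\]
By induction each part receives an injection from $\F_q^{r-1}$, and together these give the required map.
\end{proof}

\begin{lemma}\label{ring}
If $h$ is large enough in terms of $m$ and $q$, then $R_{t,m}^h$ has the $\big(PG_{m-1}(q),(1-\frac1m)tq^h\big)$-property.
\end{lemma}

\begin{proof}
Take $h$ with $g(h,m-1)<q^h/m$, and let $S$ be a set of vertices containing no $PG_{m-1}(q)$. Call a class \emph{heavy} if it has at least $q^h/m$ vertices in $S$, and \emph{light} otherwise.

We claim that a class which follows $m-1$ consecutive heavy classes is disjoint from $S$. Suppose instead that $U_1,\dots,U_{m-1}$ are heavy and $U_m$ meets $S$. Represent each point of $PG_{m-1}(q)$ by the vector in $\F_q^m$ whose first nonzero entry is $1$. If this entry is in position $i$, it is followed by a word in $\F_q^{m-i}$. We map these words into $S\cap U_i$ by Lemma \ref{forks}. Every line has the form $\{b\}\cup\{a+\lambda b:\lambda\in\F_q\}$, where the leading position $i$ of $a$ is less than the leading position $j$ of $b$. The words of the points $a+\lambda b$ form a fork, and $i\to j$ is an arc. So every line is mapped to an edge, a contradiction.

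Thus we can cut the cyclic sequence of classes into blocks, each consisting of $r$ heavy classes followed by a light one, where $0\leq r\leq m-1$. If $r=m-1$, then $S$ misses one of the $m$ classes of the block entirely. If $r\leq m-2$, then $S$ misses at least $(1-\frac1m)q^h$ of the at most $(m-1)q^h$ vertices of the block. In both cases, $S$ misses at least a $\frac1m$ fraction of the block.
\end{proof}

Rings are not linear, so Lemma \ref{pattern} does not find them. Our last lemma makes them linear without any loss in the $(P,a)$-property. This matters because any proportional loss would bring back the error term.

\begin{lemma}\label{sparse}
Let $P$ be a linear $k$-graph with at least one edge. Let $J$ be a $k$-graph on $l$ vertices with the $(P,a)$-property, where $a<l$ is an integer. Then for large $s$, some linear spanning subgraph $R$ of $J(s)$ has the $(P,as)$-property.
\end{lemma}

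\begin{proof}
Let $V_v$ be the set of clones of $v\in V(J)$. A \emph{lift} of a copy $P'$ of $P$ in $J$ is obtained by choosing one clone of each vertex of $P'$. Put $p(\xi)=\min\{2l\xi,\,1-(2l+2)^{-l}\}$. Using the first term $l+2$ times and the second term sufficiently often, we find $K=K(l)$ such that
\[
(e/\xi)^{l+1}p(\xi)^K\leq \xi/2\qquad\text{for all }0<\xi\leq1.
\]

For each $P'$, each $v\in V(P')$ and each $x\in V_v$, we choose $K$ lifts of $P'$ through $x$. We build the lifts one after another, one vertex at a time. Each vertex other than $x$ is chosen uniformly among the clones which lie in fewer than $\sqrt s$ earlier lifts and which share no earlier lift with a vertex of the current lift. There are $O(s)$ lifts in total, and each vertex lies in at most $\sqrt s+O(1)$ of them. So only $O(\sqrt s)$ clones are excluded at any step. Two lifts share at most one vertex, and hence their union $R$ is linear.

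Fix $P'$ and $v\in V(P')$. Consider a nonempty set $X\subseteq V_v$ and a set $Y\subseteq\bigcup_{u\in V(P')-v}V_u$ satisfying
\begin{equation}\label{XY}
|Y|\leq l|X|\qquad\text{and}\qquad |V_u\setminus Y|\geq \frac{s}{l+1}\ \text{ for all }u\in V(P')-v.
\end{equation}
Write $|X|=j=\xi s$. Whatever the earlier lifts are, a lift chosen for $P'$ and a vertex of $X$ meets $Y$ with probability at most $2|Y|/s\leq 2l\xi$. It also avoids $Y$ with probability at least $(2l+2)^{-l}$. So all $Kj$ of these lifts meet $Y$ with probability at most $p(\xi)^{Kj}$. For a given $j$ there are at most $(e/\xi)^{(l+1)j}$ pairs $(X,Y)$, and $\sum_{j=1}^s(j/2s)^j\leq 2/s$. We may therefore fix $R$ so that, for all $P',v,X,Y$ satisfying \eqref{XY}, some lift of $P'$ in $R$ meets $X$ and avoids $Y$.

Now let $|S|>as$. Label $V(J)$ by $1,\dots,l$ so that the numbers $s_i=|S\cap V_i|$ are non-increasing, and put $\Delta=\sum_{i\leq a}(s-s_i)$. Then $\Delta<\sum_{i>a}s_i\leq ls_{a+1}$. The vertices $1,\dots,a+1$ contain a copy $P'$ of $P$; let $v$ be its largest vertex. Take $X=S\cap V_v$ and $Y=\bigcup_{u\in V(P')-v}(V_u\setminus S)$. We have $|Y|\leq\Delta<l|X|$, and $s-s_u\leq\Delta<ls_u$ for all $u\leq a$. Thus \eqref{XY} holds, and $S$ contains a lift of $P'$.
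\end{proof}

\section{The co-degree threshold for projective geometries}\label{threshold}

We begin with the upper bound in Theorem \ref{main}.

\begin{theorem}\label{upper}
Let $m\geq2$. For large $n$, every $(q+1)$-graph $G$ on $n$ vertices with $\delta_q(G)>(1-\frac1m)n$ contains $PG_m(q)$.
\end{theorem}

\begin{proof}
Suppose that there are arbitrarily large counterexamples. Apply Lemma \ref{pattern} to them with $d=1-\frac1m$ and $\eta=\frac1{m^2}$. Since $(m-1)(\frac1m+\frac1{m^2})<1$, any $m-1$ vertices of the resulting pattern $T$ have a common out-neighbor.

Form a digraph on the $(m-1)$-tuples of vertices of $T$ by joining $(v_1,\dots,v_{m-1})$ to $(v_2,\dots,v_m)$ whenever $v_m$ is a common out-neighbor of $v_1,\dots,v_{m-1}$. Every tuple has an out-neighbor, so there is a directed cycle. Going around it $m$ times gives a sequence $(v_i)_{i\in\Z_t}$, with $t$ a multiple of $m$, such that $v_i\to v_{i+j}$ for $1\leq j\leq m-1$. The map $(i,\alpha)\mapsto(v_i,\alpha)$ is a homomorphism from $R_{t,m}^h$ to $T^h$. Hence every blowup of $R_{t,m}^h$ lies in some $T^{h'}$.

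By Lemmas \ref{ring} and \ref{sparse}, some $T^{h'}$ contains a linear $k$-graph $R$, on $r$ vertices say, with the $\big(PG_{m-1}(q),(1-\frac1m)r\big)$-property. By Lemma \ref{pattern}, one of the counterexamples $G$ contains $R(q)$. Let $n$ be its order, and let $Q_v$ be the set of $q$ clones of $v\in V(R)$. As in \cite{DJ}, the exact co-degree condition enters only through the inequality
\[
\sum_{v\in V(R)}|N(Q_v)|>\Big(1-\frac1m\Big)rn.
\]
It follows that some vertex $z$ of $G$ lies in $N(Q_v)$ for more than $(1-\frac1m)r$ vertices $v$. These vertices contain a copy $P$ of $PG_{m-1}(q)$ in $R$.

Finally, project $PG_m(q)$ from one of its points $o$ onto $PG_{m-1}(q)$. The fibers are the lines through $o$ with $o$ removed, and every other line is mapped bijectively to a line. Sending $o$ to $z$ and the fibers to the sets $Q_v$, $v\in V(P)$, therefore embeds $PG_m(q)$ in $G$, a contradiction.
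\end{proof}

For the lower bound we use zero-sum constructions. For $m=2$ and odd $q$, this is the parity construction of \cite{KZ}. Note that a prime power which is not a power of $4$ is odd or congruent to $2$ modulo $3$.

\begin{example}\label{sum}
If $q$ is odd and $2\leq m\leq4$, let $A$ be an $m$-subset of the group $\Z_2^2$. If $q$ is even, $q\equiv2\pmod 3$ and $2\leq m\leq3$, let $A=\{0,\dots,m-1\}\subseteq\Z_3$. Label $n$ vertices as equally as possible by the elements of $A$. The edges of $G_n$ are the $(q+1)$-sets whose labels have nonzero sum.
\end{example}

At most one label completes a given $q$-set to a zero sum. Hence
\[
\delta_q(G_n)\geq n-q-\ceiling{n/m}=\floor{(1-1/m)n}-q,
\]
and the next proposition completes the proof of Theorem \ref{main}.

\begin{proposition}
The $(q+1)$-graph $G_n$ of Example \ref{sum} contains no $PG_m(q)$.
\end{proposition}

\begin{proof}
A copy would give a labeling $c$ of the points of $PG_m(q)$ by elements of $A$ such that, writing $\sigma(U)=\sum_{x\in U}c(x)$, we have $\sigma(L)\neq0$ for every line $L$. Let $\Omega$ be the whole space. The \emph{rank} of a subspace is its dimension as a vector space, so lines, planes and solids have ranks $2$, $3$ and $4$.

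\medskip
{\it Case 1.} $q$ is odd.
\medskip

Let $w(U)$ be the number of labels which occur an odd number of times in $U$. The number of pairs in $U$ with different labels is congruent to $\binom{w(U)}2$ modulo $2$. If $w(U)\in\{0,4\}$, then $\sigma(U)=0$. A line $L$ has an even number of points, so $w(L)=2$. Thus every line contains an odd number of pairs with different labels.

Since $q$ is odd, the numbers of points and lines in a subspace $U$ of rank $r$ are congruent to $r$ and $\binom r2$ modulo $2$. Each pair of points lies on exactly one line. Therefore $w(U)\equiv r$ and $\binom{w(U)}2\equiv\binom r2\pmod 2$, that is,
\[
w(U)\equiv r\pmod 4.
\]
Hence $w=3$ on every plane, which is already impossible if $m=2$. Also $w\in\{0,4\}$ on every solid, so every solid has sum $0$.

Next, let $X\subset Y$ be subspaces whose ranks differ by $2$. There are $q+1$ subspaces strictly between them, and each point of $Y\setminus X$ lies in exactly one. As $q$ is odd,
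\begin{equation}\label{interval}
\sum_{X\subsetneq U\subsetneq Y}\sigma(U)=\sigma(Y)+\sigma(X).
\end{equation}
We claim that all planes have the same sum. If $m=3$, this holds because all three labels occur an odd number of times in every plane. If $m=4$, then \eqref{interval} with $Y=\Omega$ gives $\sigma(X)=\sigma(\Omega)$ for every plane $X$.

Now apply \eqref{interval} to a line $X$ and a solid $Y$ containing it. The left side is a sum of an even number of equal terms, and $\sigma(Y)=0$. So $\sigma(X)=0$, a contradiction.

\medskip
{\it Case 2.} $q$ is even and $q\equiv2\pmod3$.
\medskip

We compute in $\Z_3$, where $\sigma(L)^2=1$ for every line. Let $b$ be the number of lines and $\rho$ the number of lines through a point. Then
\[
b=\sum_L\sigma(L)^2=\sigma(\Omega)^2+(\rho-1)\sum_xc(x)^2.
\]
If $m=2$, then $b=q^2+q+1=1$, $\rho-1=q=2$ and $c(x)^2=c(x)$. This gives $(\sigma(\Omega)+1)^2=2$. If $m=3$, then $b=(q^2+1)(q^2+q+1)=2$ and $\rho-1=q^2+q=0$. This gives $\sigma(\Omega)^2=2$. Both are impossible, since $2$ is not a square in $\Z_3$.
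\end{proof}

\section{Co-degree density of binary geometries}\label{two}

In this section $q=2$, so any two distinct words of the same length form a fork. Say that a pattern $T$ \emph{colors} a $3$-graph $F$ if there is a map $V(F)\to V(T)$ which sends each edge either to an edge of $T$ or to a triple $u,u,v$ with $u\to v$. In that case $F\subseteq T^h$ for large $h$.

Call a pattern on $N$ vertices \emph{$\ep$-full} if all its out-degrees and co-degrees exceed $(1-\ep)N$. In such a pattern, any set of at most $1/\ep$ vertices has a common out-neighbor. Lemma \ref{pattern} immediately gives

\begin{proposition}\label{reduce}
If $F$ is a linear $3$-graph and every $\ep$-full pattern colors $F$, then $\pi_2(F)\leq1-\ep$.
\end{proposition}

Partition $n$ vertices equally into $\chi(F)-1$ parts and take all triples which are not inside a part. This standard construction shows that
\begin{equation}\label{chromatic}
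\pi_2(F)\geq 1-\frac1{\chi(F)-1}.
\end{equation}

We identify the points of $PG_{r-1}(2)$ with the nonzero vectors of $\F_2^r$, so that the lines are the triples with sum zero. Put $\chi_r=\chi(PG_{r-1}(2))$. Clearly $\chi_1=1$, and we need two other known facts.

First, $\chi_4\leq3$, by the coloring of Greenwood and Gleason \cite{GG}. Its classes are the three cosets of the fifth roots of unity in $\F_{16}^*$. No three of these roots sum to zero, because $1+x+x^2+x^3+x^4$ is irreducible over $\F_2$.

Second, $\chi_6\geq5$, as shown by Fug\`ere, Haddad and Wehlau \cite{FHW}. This also follows from $R(3,3,3,3)\leq62$ \cite{FKR}. Indeed, given a proper $4$-coloring of $PG_5(2)$, giving the pair $xy$ the color of $x+y$ would color the edges of $K_{64}$ without a monochromatic triangle.

Call a set of vertices in a pattern \emph{complete} if all ordered pairs of distinct vertices in it are arcs and all its triples are edges.

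\begin{lemma}\label{chain}
Let $K_1,\dots,K_j$ be complete sets in a pattern $T$, with $|K_i|\geq\chi_{r_i}$. Suppose that $T$ has all arcs from $K_i$ to $K_{i'}$ whenever $i<i'$. Then $T$ colors $PG_{r-1}(2)$, where $r=r_1+\dots+r_j$.
\end{lemma}

\begin{proof}
Fix a proper coloring $c_i$ of $PG_{r_i-1}(2)$ by the elements of $K_i$. Write a point as $x=(x_1,\dots,x_j)$ with $x_i\in\F_2^{r_i}$, and map it to $c_i(x_i)$, where $x_i$ is its first nonzero block.

Given a line, let $i$ be the first block in which one of its points is nonzero. If all three points are nonzero there, then these blocks form a line, and our line is mapped to a nonconstant triple in $K_i$. Otherwise two of the points have the same nonzero $i$th block. They are mapped to the same vertex of $K_i$, and the third point is mapped to a later set.
\end{proof}

The same coloring shows that $\chi_{r+r'}\leq\chi_r+\chi_{r'}$.

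A complete triple accounts for four coordinates at the cost of three vertices. The next lemma shows that when there is no complete triple, the digraph contains a transitive tournament of nearly twice the order given by the greedy algorithm. Inequality \eqref{agjs} in its proof is the directed Caro--Wei bound of Akbari, Ghodrati, Jabalameli and Saghafian \cite{AGJS}.

\begin{lemma}\label{tournament}
Let $0<\ep<1$. An $\ep$-full pattern with no complete triple contains a transitive tournament on more than $\frac2\ep-\frac2{1-\ep}$ vertices.
\end{lemma}

\begin{proof}
Let $B^+(x)=\{y:x\not\to y\}$, $B^-(x)=\{y:y\not\to x\}$ and $B(x)=B^+(x)\cup B^-(x)$. All three sets contain $x$. Denote their sizes by $b^+(x)$, $b^-(x)$ and $b(x)$.

Order the vertices at random, and select $x$ if it comes first in $B^+(x)$ or first in $B^-(x)$. A selected vertex sends arcs to all earlier vertices or receives arcs from all of them. So the selected vertices span a transitive tournament. Their expected number is
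\begin{equation}\label{agjs}
\sum_x\left(\frac1{b^+(x)}+\frac1{b^-(x)}-\frac1{b(x)}\right)>\frac2\ep-\sum_x\frac1{b(x)},
\end{equation}
where we used convexity and $\sum_xb^-(x)=\sum_xb^+(x)<\ep N^2$.

Put $\beta=(1-\ep)N/2$. It remains to show that $\sum_x1/b(x)\leq N/\beta$. This is clear unless the minimum $b_0=b(x_0)$ of $b$ is less than $\beta$. If $y\notin B(x_0)$, then every co-neighbor of $\{x_0,y\}$ lies in $B(x_0)\cup B(y)$, since there is no complete triple. Hence $b(y)>2\beta-b_0$. The vertices of $B(x_0)$ contribute at most $1$ to the sum, so
\[
\sum_x\frac1{b(x)}\leq1+\frac{N-b_0}{2\beta-b_0}\leq1+\frac{N-\beta}{\beta}=\frac N\beta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{binary}]
We start with part 2. Let $\ep=1-\frac1{\sqrt2}$ if $m=4$, and $\ep=\frac1{m-1}$ if $m\geq5$. In both cases,
\[
(m-1)\ep\leq1\qquad\text{and}\qquad\frac2\ep-\frac2{1-\ep}\geq m.
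\]
Let $T$ be an $\ep$-full pattern. If $T$ has a complete triple, choose $m-3$ further vertices in turn, each a common out-neighbor of all the earlier ones. Since $\chi_4\leq3$ and $4+(m-3)=m+1$, Lemma \ref{chain} shows that $T$ colors $PG_m(2)$. If $T$ has no complete triple, then Lemma \ref{tournament} gives a transitive tournament on $m+1$ vertices, and we apply Lemma \ref{chain} to its singletons. Proposition \ref{reduce} now gives both upper bounds. Equality in \eqref{KZ} is trivial for $m=1$, and it follows from Theorem \ref{main} for $m=2,3$.

For part 1, the case $m=5$ of part 2 gives $\pi_2(PG_5(2))\leq\frac34$. The reverse inequality follows from \eqref{chromatic} and $\chi_6\geq5$.

For part 3, subadditivity implies that $\chi_r/r$ tends to a limit $\lambda$. Fix $r$, and put $t=\chi_r$, $j=\ceiling{(m+1)/r}$ and $\ep=1/(jt+t^3)$. In an $\ep$-full pattern, every set $U$ of at least $t^3\ep N$ vertices contains a complete $t$-set. To see this, choose $t$ independent random elements of $U$. A given ordered pair fails to be an arc with probability less than $\ep N/|U|$. The same bound holds for the event that a given triple has distinct first two entries and is not an edge. There are at most $t^3$ such events, so with positive probability none occurs.

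We can now choose complete $t$-sets $K_1,\dots,K_j$ in turn, each inside the common out-neighborhood of the earlier ones. This neighborhood always has at least $(1-jt\ep)N=t^3\ep N$ vertices. Lemma \ref{chain}, Proposition \ref{reduce} and \eqref{chromatic} give
\[
\chi_{m+1}-1\leq\frac1{1-\pi_2(PG_m(2))}\leq\ceiling{\frac{m+1}r}\chi_r+\chi_r^3.
\]
Dividing by $m$, and letting first $m$ and then $r$ tend to infinity, we see that the middle term is $\lambda m+o(m)$. The same is true of $\chi_{m+1}=\chi(PG_m(2))$.
\end{proof}

\section{Concluding remarks}\label{remarks}

For planes and solids, Theorem \ref{main} leaves only the fields of order $4^s$. Keevash's result on $PG_2(4)$ shows that at least one of these is a true exception.

\begin{problem}
Is $\pi_q(PG_2(q))<\frac12$ whenever $q$ is a power of $4$?
\end{problem}

Our lower bound for odd $q$ rests on the fact that the number of labels occurring an odd number of times on an edge is always $2$. We do not know how to arrange this with more than four labels. An affirmative answer to the following question, together with Theorem \ref{upper}, would give $\ex_q(n,PG_m(q))=(1-\frac1m)n-O(1)$.

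\begin{problem}
Let $q$ be odd and $m\geq5$. Does every $m$-coloring of the points of $PG_m(q)$ have a line on which each color occurs an even number of times?
\end{problem}

Finally, $R(3,3,3)=17$ \cite{GG} implies $\chi(PG_4(2))\geq4$. By \eqref{chromatic} and Theorem \ref{binary}, we therefore have $\frac23\leq\pi_2(PG_4(2))\leq\frac1{\sqrt2}$. For $PG_5(2)$ we know the density, but not the exact threshold.

\begin{problem}
Determine $\pi_2(PG_4(2))$. Is $\ex_2(n,PG_5(2))=\floor{3n/4}$ for all large $n$?
\end{problem}

\end{document}
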